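\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\sech{\mathop{\textrm{sech}}\nolimits}
\def\lev{\mathop{\textrm{lev}}\nolimits}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Blenders and robust non-hyperbolicity in the Melnikov problem for multi-symplectic PDEs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Travelling waves of a multi-symplectic PDE with a one-parameter symmetry are studied under a periodic perturbation of size $\epsilon$ which respects the symmetry but dissipates its momentum. A simple zero of the Melnikov function is known to give a horseshoe. We prove that it gives a blender for every small $\epsilon$, provided that a second integral along the wave does not vanish. If an explicit number $R$ exceeds $1$ and the Melnikov function is generic, there is also a $C^1$-robust homoclinic tangency for every small $\epsilon$. A further explicit condition gives a $C^1$-robust heterodimensional cycle. The constant $1$ is optimal in the stochastic layer. For the damped and driven KdV equation the criterion reads $T\sqrt c<6$, where $T$ is the forcing period and $c$ is the wave speed, and $6$ cannot be replaced by $6.003$.
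\end{abstract}

\section{Introduction}

Blyuss \cite{B} formulated a Melnikov theorem for travelling waves of symmetric multi-symplectic PDEs: simple zeros of the Melnikov function imply a transverse intersection of invariant manifolds, and hence a horseshoe. Persistence and transversality in this setting were studied further by Blyuss and Derks \cite{BDe}. When the momentum of the symmetry is dissipated, the reduced system is a slowly varying oscillator, whose Melnikov theory is due to Wiggins and Holmes \cite{WH}.

We show that the slow direction has much stronger consequences. Put $L=\log(1/\epsilon)$. Each pulse changes the momentum by $O(\epsilon)$, and the momentum relaxes during a wait of length at least of order $L$ before the next pulse. It therefore ranges over an interval of length of order $1/L$. We prove that a single horseshoe fills this interval and is a blender. The variation of the momentum also changes the waiting time by an amount of order one, namely by $R$ forcing periods. For $R>1$ every phase occurs, and this produces $C^1$-robust tangencies and cycles for \emph{all} small $\epsilon$ (Theorem 1). For $R<1$ there can be windows of $\epsilon$ without such tangencies (Theorem 2).

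The slow direction is essential. Basic sets of surface maps have no $C^1$-robust tangencies \cite{Mo}, and for planar dissipative loops the whole tangle can be one horseshoe on infinitely many parameter intervals \cite{WO}.

Blenders were introduced by Bonatti and D\'{\i}az \cite{BD1}, who used them to obtain robust cycles \cite{BD2} and robust tangencies \cite{BD3}. They are usually created by perturbing a map or unfolding a bifurcation, as in \cite{BD2,LT}. For given systems they have been established in H\'enon-like families \cite{DKS,CKOZ} and, in symplectic form, in the three-body problem by Guardia and Paradela \cite{GP}, following Nassiri and Pujals \cite{NP}. We know of no earlier Melnikov criterion for blenders, robust tangencies or robust cycles in dissipative systems. The overlapping contractions and the folded surface used below are ideas from \cite{BD1,BD3}. We also use a version of the separatrix map \cite{PT} and Shilnikov's cross form \cite{SSTC}.

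\section{General setting}

Consider the equation
\[
{\bf M}Z_t+{\bf K}Z_x=\nabla S(Z)+\epsilon S_1(Z,x-ct),\qquad Z\in\mathbb R^4,
\]
with skew-symmetric ${\bf M},{\bf K}$ and with $S_1$ of period $T$ in its last argument. As in \cite{B}, its travelling waves solve a periodically perturbed Hamiltonian system on $\mathbb R^4$ which is equivariant under a one-parameter group. From now on $x$ is the travelling coordinate, and we work modulo the group. The hypotheses are as follows.

\begin{description}
\item[(H1)] {\it The quotient has coordinates $(u,I)\in\mathbb R^2\times\mathbb R$, with $I$ the momentum, in which the system is
\begin{equation}\label{sys}
u_x=\nabla_u^\perp H(u,I)+\epsilon f(u,I,x),\qquad I_x=\epsilon g(u,I,x).
\end{equation}
The functions $H,f,g$ are $C^\infty$, and $f,g$ are $T$-periodic in $x$.}

\item[(H2)] {\it For $\epsilon=0$ and $I$ near $0$ there is a saddle $p(I)$ with exponents $\pm\lambda(I)$, $\lambda(I)>0$. The saddle $p(0)$ has a homoclinic orbit $u_0(x)$.}

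\item[(H3)] (Dissipative case) {\it The mean $\langle g\rangle(I)=T^{-1}\int_0^Tg(p(I),I,x)\,dx$ satisfies $\langle g\rangle(0)=0$ and $\kappa:=-\langle g\rangle'(0)\ne0$.}
\end{description}
This is case (H4b ii) of \cite{B}. Write $\lambda=\lambda(0)$ and $\lambda_1=\lambda'(0)$. Let $\mathcal H=\pm[H(u,I)-H(p(I),I)]$, with the sign that makes $\mathcal H$ positive in the local sector bounded by the two ends of the loop. Define
\begin{align*}
M(\theta)&=\int_{-\infty}^\infty(\nabla_u\mathcal H\cdot f+\mathcal H_I\,g)(u_0(x),0,x+\theta)\,dx,\\
N(\theta)&=\int_{-\infty}^\infty\big[g(u_0(x),0,x+\theta)-g(p(0),0,x+\theta)\big]\,dx .
\end{align*}
Up to sign, $M$ is the Melnikov function of \cite{B}. The function $N$ measures the momentum gained in one pulse.
\begin{description}
\item[(H4)] {\it There is $\theta_0$ with $M(\theta_0)=0$, $M'(\theta_0)\neq0$ and $N(\theta_0)\ne0$.}
\end{description}
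We use the constants
\begin{equation}\label{const}
k=\frac\kappa\lambda,\qquad \chi=\frac{\lambda_1}{\lambda^2},\qquad Y=\frac{N(\theta_0)}k,\qquad
R=\frac{|\chi Y|}{T}=\frac{|\lambda_1N(\theta_0)|}{\lambda|\kappa|T},
\end{equation}
and the small parameter $\mu=\epsilon L$.

A {\it fold} of $M$ is a compact interval $\mathcal K$, with a smooth function $\Theta$ on it, such that
\[
M(\theta)=-M(\Theta(\theta))>0,\qquad M'(\theta)M'(\Theta(\theta))\neq0\qquad(\theta\in\mathcal K),
\]
and such that the function
\[
\beta(\theta)=\Theta(\theta)-\theta+\lambda^{-1}\log M(\theta)
\]
attains its maximum over $\mathcal K$ only at interior points. Lemma 5 shows that a generic sign-changing $M$ has a fold.

Let $P^\epsilon$ be the Poincar\'e map of (\ref{sys}) over one period. We use the same letter for an invariant set of $P^\epsilon$, for its suspension, and for the trace of the suspension on a section. Following \cite{BD3}, a transitive hyperbolic set with one-dimensional unstable bundle is a {\it blender} if its local unstable set meets every curve of a $C^1$-open family of curves, and this persists for all $C^1$-close maps. The same name is used with stable and unstable exchanged. A transitive hyperbolic set has a {\it robust tangency} if, for every $C^1$-close map, some stable and some unstable manifold of its continuation are tangent. Two such sets with different unstable dimensions form a {\it robust cycle} if, for every $C^1$-close map, the unstable set of each meets the stable set of the other.

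Finally, fix a small neighbourhood $V$ of the closed loop. The {\it stochastic layer} is
\[
\mathcal L_C=\{(u,I)\in V:\ |\mathcal H|<C\epsilon,\ |I|<C/L\}.
\]

Reversing $x$ replaces $M(\theta),N(\theta),\kappa$ by $-M(-\theta),-N(-\theta),-\kappa$ and takes folds to folds. Reversing $I$ changes the signs of $N$ and $\lambda_1$. So we may assume, unless stated otherwise, that $\kappa>0$ and $N(\theta_0)>0$. Lemmas 1 and 2 do not use these signs.

\section{Main results}

\noindent{\bf Lemma 1.} {\it Near $(p(0),0)$ there are coordinates $(a,b,J)$, $T$-periodic in $x$ and of any prescribed finite smoothness in $(u,I,x,\epsilon)$, in which
\begin{equation}\label{nf}
\begin{gathered}
a_x=(\Omega+\epsilon r_1)a,\qquad b_x=-(\Omega+\epsilon r_2)b,\\
J_x=\epsilon\big(\langle g\rangle(J)+\epsilon Jr_3(J,x,\epsilon)+ab\,r_4\big).
\end{gathered}
\end{equation}
Here $\Omega=\Omega(a,b,J)$ and $\Omega(0,0,J)=\lambda(J)$. At $\epsilon=0$ the coordinates do not depend on $x$, $J=I$, $ab=\mathcal H$, and the ends of the loop are the positive $a$ and $b$ axes.}\medskip

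\pf The Morse lemma with parameter gives $\mathcal H=ab$, and hence (\ref{nf}) at $\epsilon=0$. In the extended phase space, $\{a=b=0\}$ is normally hyperbolic with no exponential growth along it. By Fenichel's theorem \cite{F,J}, it persists together with its local stable and unstable manifolds and their strong fibrations, all with any prescribed finite smoothness jointly in $\epsilon$. Straightening these objects gives the first two equations and $J_x=\epsilon(\hat g(J,x,\epsilon)+ab\,r_4)$, where $\hat g(J,\cdot,0)$ has mean $\langle g\rangle(J)$.

One averaging step makes $\hat g=\langle g\rangle+O(\epsilon)$. Since $\kappa\ne0$, the equation $J_x=\epsilon\hat g$ has a $T$-periodic solution of size $O(\epsilon)$. We subtract it from $J$. \qed

Thus $a=b=J=0$ is a hyperbolic fixed point $p_\epsilon$ of $P^\epsilon$. For $\kappa>0$ its local stable manifold is $\{a=0\}$ and its local unstable manifold is $\{b=J=0\}$. In $\mathbb R^4$ it is in general fixed only modulo the group.

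Fix a small $\rho>0$. Let $x_+<x_-$ be the points at which $u_0$ crosses the sections $\Sigma^+=\{a=\rho\}$ and $\Sigma^-=\{b=\rho\}$. On $\Sigma^+$ we use the coordinates
\[
\theta=x-x_+,\qquad h=ab/\epsilon,\qquad y=LJ .
\]
A passage from $\Sigma^+$ to $\Sigma^-$ along the loop is called a {\it pulse}.\medskip

\noindent{\bf Lemma 2.} {\it Let $(h,y,\sigma,\ell)$ range over a compact set with $\ell\geq1$. The orbit of $(\theta,h,y)$ reaches $\Sigma^-$ with $ab=\epsilon h_1$, where
\begin{equation}\label{h1}
h_1=h+M(\theta)+o(1).
\end{equation}
If $h_1=\epsilon^{\ell-1}e^{-\sigma}$, it returns to $\Sigma^+$ at the point
\begin{equation}\label{ret}
\begin{aligned}
\bar\theta&=\theta+(\ell L+\sigma)/\lambda-\ell\chi y+c_0+o(1),\\
\bar h&=\epsilon^{\ell-1}e^{-\sigma}(1+o(1)),\\
\bar y&=y+\mu\big(N(\theta)-\ell ky+o(1)\big),
\end{aligned}
\end{equation}
where $c_0$ is a constant. Each $o(1)$ is a function of $(\theta,h,y,\sigma)$, regarded as independent variables, which tends to $0$ in $C^1$ as $\epsilon\to0$, uniformly in $\ell$.}\medskip

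\pf The pulse takes a bounded time, and $ab$ and $J$ are conserved at $\epsilon=0$. So their increments are $\epsilon$ times smooth functions of $(\theta,ab,J,\epsilon)$. We compute these functions at $ab=J=\epsilon=0$.

Write $ab=\mathcal H+\epsilon\eta_1+O(\epsilon^2)$ and $J=I+\epsilon\eta_2+O(\epsilon^2)$. On the two ends of the loop and at the saddle, the terms of order $\epsilon$ in (\ref{nf}) give
\[
\frac{d\eta_1}{dx}=-(\nabla_u\mathcal H\cdot f+\mathcal H_Ig),\qquad \frac{d\eta_2}{dx}=-g .
\]
Subtract the identities at the saddle from those on the loop and integrate to $\pm\infty$. The boundary values of $\eta_1,\eta_2$ then supply exactly the tails of the integrals $M$ and $N$. This proves (\ref{h1}). It also shows that the orbit reaches $\Sigma^-$ at $x_1=\theta+x_-+o(1)$ with $LJ_1=y_1=y+\mu(N(\theta)+o(1))$.

For the passage near the saddle put $E_1=\epsilon h_1$ and $s=\log(\rho^2/E_1)=\ell L+\sigma+2\log\rho$. Define $v\in[0,s]$ and $w$ by
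\[
a=\rho e^{v-s},\qquad b=\rho e^{w-v},\qquad\mbox{so that}\quad ab=E_1e^w .
\]
With $v$ as the independent variable,
\[
\frac{dx}{dv}=\frac1\Omega+\epsilon R_1,\qquad \frac{dw}{dv}=\epsilon R_2,\qquad
\frac{dJ}{dv}=\epsilon\frac{\langle g\rangle(J)}\Omega+\epsilon^2R_3+\epsilon\,ab\,R_4,
\]
where the $R_i$ are $C^1$-bounded functions of $(a,b,J,x)$. Since $s=O(L)$, both $w$ and $J-J_1$ are $O(\mu)$.

Let $\partial$ be the derivative in $x_1$, $s$ or $y_1$ at fixed $v$, and let $X=\sup_v(|\partial x|+|\partial w|+L|\partial J|)$. We have $\partial a=O(a)$, $\partial b=b\,\partial w$ and $\int(a+b)\,dv=O(1)$. Differentiating the integral equations gives
\[
|\partial w|+|\partial(J-J_1)|\le C\mu(1+X),\qquad |\partial x|\le C+CL\mu(1+X).
\]
Hence $X=O(1)$, and $w$ and $J-J_1$ are $O(\mu)$ in $C^1$. The passage time is therefore, in $C^1$,
\[
\tau=\int_0^s\frac{dv}{\Omega(\rho e^{v-s},\rho e^{-v},J_1)}+O(\mu L)=\frac s{\lambda(J_1)}+c_1(J_1)+O(\mu L),
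\]
with $c_1$ smooth. The second equality follows from the expansion
\[
1/\Omega=1/\lambda(J)+a\,\omega_1(a,J)+b\,\omega_2(b,J)+ab\,\omega_3(a,b,J).
\]
In the same way $\bar y=y_1+\mu(\langle g\rangle(J_1)\tau+o(1))$. Now put $J_1=y_1/L$. In $C^1$ we have
\[
s/\lambda(J_1)=s/\lambda-\ell\chi y_1+O(1/L),\qquad \langle g\rangle(J_1)\tau=-\ell ky_1+O(1/L),
\]
and (\ref{ret}) follows. \qed

If $h_1<0$ the orbit leaves $V$. If $h_1=0$ and $\kappa>0$, it lies on $W^s(p_\epsilon)$.

We now construct the horseshoe. Fix a compact interval $\mathcal Y\subset(0,Y)$ and numbers
\[
0<Y_1<y_-<y_+<Y_2<Y,\qquad \mathcal Y\subset(y_-,y_+).
\]
Let $\mathcal T$ be a compact interval whose interior contains $\theta_0$, and also the fold $\mathcal K$ if one is given. Put $z=Lh$ and consider the box
\[
\mathcal B=\{(\theta,z,y)\in\mathcal T\times[-1,1]\times[-1,Y+1]\}
\]
with the maximum norm.

For $j=1,2$ apply Lemma 2 with $\ell=Y/Y_j>1$, and subtract $T\lfloor\ell L/(\lambda T)\rfloor$ from $\bar\theta$. Given $(\bar\theta,z,y)\in\mathcal B$, equation (\ref{h1}) becomes $M(\theta)=o(1)$, and the first line of (\ref{ret}) determines $\sigma$. By the implicit function theorem there is a solution with $\theta$ near $\theta_0$ and with $\sigma$ bounded in $C^1$. We obtain two branches $F_1,F_2$ of the return map, given in cross form by
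\begin{equation}\label{cross}
\theta=\theta_0+o(1),\qquad \bar z=o(1),\qquad \bar y=y+\mu\big(N(\theta_0)(1-y/Y_j)+o(1)\big).
\end{equation}
The remainders are functions of $(\bar\theta,z,y)\in\mathcal B$. Let $\delta=\delta(\epsilon)\to0$ bound their values and their Lipschitz constants. The two branches have different return times, so their domains are disjoint.

A {\it u-curve} is a graph $\Gamma=\{(\theta,z(\theta),y(\theta)):\theta\in\mathcal T\}\subset\mathcal B$ with ${\rm Lip}\,z\le1$ and ${\rm Lip}\,y\le\mu$. Its {\it level} is $\lev\Gamma=y(\theta_0)$. The u-curves form a compact convex set $\mathcal U$ in the uniform norm.\medskip

\noindent{\bf Lemma 3.} {\it For small $\epsilon$, the branches $F_1,F_2$ define a locally maximal hyperbolic set $\Lambda$, conjugate to the full shift on two symbols. It lies with $p_\epsilon$ in a transitive hyperbolic set $\hat\Lambda$. Each $F_j$ induces a contraction of $\mathcal U$, and
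\begin{equation}\label{lev}
\lev F_j\Gamma=\lev\Gamma+\mu\big(N(\theta_0)(1-\lev\Gamma/Y_j)+o(1)\big).
\end{equation}
For any $j_1,j_2,\dots$ and any $\Gamma_n\in\mathcal U$, the curves $F_{j_1}\cdots F_{j_n}\Gamma_n$ converge to a local unstable manifold of $\Lambda$.}\medskip

\pf By (\ref{cross}), the cross map $(\bar\theta,z,y)\mapsto(\theta,\bar z,\bar y)$ sends $\mathcal B$ into its interior and has Lipschitz constant at most $1-c_2\mu$, with $c_2>0$. The contraction principle in the space of sequences gives exactly one orbit for each bi-infinite itinerary. The same Lipschitz bound shows that the cone in which the $\theta$-component dominates is invariant and expanded, and that its complement is invariant and expanded under the inverse. So $\Lambda$ is hyperbolic. One-sided itineraries give local stable manifolds which are graphs $\theta=\theta_0+o(1)$ over the whole $(z,y)$ rectangle, with slope at most $\delta$.

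Let $\Gamma\in\mathcal U$. For each $\bar\theta$, the first equation of (\ref{cross}) has a unique solution on $\Gamma$. For two values of $\bar\theta$ we get
\[
|\Delta\theta|,\ |\Delta\bar z|\le\delta|\Delta\bar\theta|,\qquad |\Delta\bar y|\le2\mu\delta|\Delta\bar\theta| .
\]
So $F_j\Gamma\in\mathcal U$. Formula (\ref{lev}) holds because $|y(\theta)-y(\theta_0)|\le\mu\delta$.

Take two u-curves at distance $d$, and on them the two points mapped to the same $\bar\theta$. Then $|\Delta\theta|\le2\delta d$, $|\Delta z|\le2d$ and $|\Delta y|\le(1+2\mu\delta)d$. Hence $|\Delta\bar z|\le2\delta d$ and $|\Delta\bar y|\le(1-c_2\mu/2)d$, so $F_j$ is a contraction. The limit curve consists of the points with past itinerary $j_1,j_2,\dots$. It is thus a local unstable manifold, and in particular it is $C^1$.

Finally, $W^u(p_\epsilon)$ contains the u-curve $z=y=0$. By (\ref{h1}), $W^s(p_\epsilon)$ contains a graph $\theta=\theta_0+o(1)$ of slope $o(1)$. Every $C^1$ u-curve crosses every such graph transversely. So $\Lambda$ and $p_\epsilon$ are homoclinically related, and the shadowing lemma gives $\hat\Lambda$. \qed

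Put $\eta=\min\{1,(y_+-y_-)/10\}$. Call two u-curves {\it linked} if
\[
|y(\theta)-\tilde y(\theta)|\le\eta|z(\theta)-\tilde z(\theta)|\quad\mbox{for some }\theta .
\]
For small $\epsilon$, two u-curves are linked whenever they contain points with
\begin{equation}\label{link}
|\Delta\theta|\le\tfrac12|\Delta z|,\qquad|\Delta y|\le\tfrac13\eta|\Delta z| .
\end{equation}
Indeed, slide one point along its curve to the phase of the other. The $z$-difference is then at least $|\Delta z|/2$, and the $y$-difference is at most $(\eta/3+\mu/2)|\Delta z|$.

Call a continuous function $\Psi:\mathcal U\to\mathbb R$ {\it admissible} if it is positive for $\lev\Gamma<y_-$, negative for $\lev\Gamma>y_+$, and any two of its zeros are linked.\medskip

\noindent{\bf Lemma 4.} {\it For small $\epsilon$, every admissible function vanishes at some local unstable manifold of $\Lambda$.}\medskip

\pf Suppose that $F_j\Gamma$ and $F_j\tilde\Gamma$ are linked at $\bar\theta$. For the two preimage points put $d=\max(|\Delta z|,|\Delta y|)$. By (\ref{cross}), $|\Delta\theta|$ and $|\Delta\bar z|$ are at most $\delta d$. Hence $|\Delta\bar y|\le\delta d$ and $|\Delta y|\le(\delta+C\mu)d$. So $d=|\Delta z|$ and (\ref{link}) holds. Therefore the zeros of $\Psi\circ F_j$ are pairwise linked if those of $\Psi$ are.

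Let $\Psi$ be admissible. The levels of two linked curves differ by at most $2\eta+2\mu|\mathcal T|<(y_+-y_-)/3$. So the levels of the zeros of $\Psi$ miss the upper or the lower third of $[y_-,y_+]$.

Suppose they miss the upper third. By convexity, $\Psi<0$ on all curves with level in or above that third. By (\ref{lev}), $F_1$ moves levels by $O(\mu)$. Since $Y_1<y_-$, it also keeps levels that are below $y_-$ below $y_-$. Hence $\Psi\circ F_1$ is admissible. In the other case $\Psi\circ F_2$ is admissible, because $Y_2>y_+$.

By induction there are $j_1,j_2,\dots$ such that every $\Psi\circ F_{j_1}\circ\cdots\circ F_{j_n}$ is admissible. Each of these functions changes sign, so it has a zero $\Gamma_n$. By Lemma 3, $\Psi$ vanishes at the limit of $F_{j_1}\cdots F_{j_n}\Gamma_n$. \qed

\noindent{\bf Lemma 5.} {\it If $M$ changes sign and no two of its critical values, equal or not, add up to zero, then $M$ has a fold.}\medskip

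\pf Choose components $\mathcal I_+$ of $\{M>0\}$ and $\mathcal I_-$ of $\{M<0\}$. By hypothesis,
\[
\mathcal C=\{(\theta,\theta')\in\mathcal I_+\times\mathcal I_-:\ M(\theta)+M(\theta')=0\}
\]
is a nonempty smooth curve. The function $\theta'-\theta+\lambda^{-1}\log M(\theta)$ has compact superlevel sets on $\mathcal C$, so it attains its maximum.

At a point of $\mathcal C$ with $M'(\theta')=0$ the tangent is $d\theta=0$, and the differential of this function is $d\theta'\neq0$. At a point with $M'(\theta)=0$ the differential is $-d\theta\ne0$. So every maximum point has $M'(\theta)M'(\theta')\ne0$. Take a component of the part of $\mathcal C$ where this product is nonzero, containing a maximum point. It is a graph $\theta'=\Theta(\theta)$ over an open interval, and the maximum points on it form a compact set. Choose $\mathcal K$ to contain their projections in its interior. \qed

\noindent{\bf Theorem 1.} {\it Let {\bf(H1)}--{\bf(H4)} hold.
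\begin{description}
\item[a)] For every small $\epsilon>0$, the map $P^\epsilon$ has a blender $\Lambda$, which lies with $p_\epsilon$ in a transitive hyperbolic set $\hat\Lambda$. It can be chosen so that the values of $I\log(1/\epsilon)$ on its waves cover any given compact interval strictly between $0$ and $Y$.
\item[b)] If $M$ has a fold and $R>1$, then for every small $\epsilon>0$ the set $\hat\Lambda$ can be chosen to have a robust tangency.
\item[c)] Suppose that $N$ has no zeros and that $N+N\circ\Theta$ has no critical points on some fold. If $R_*:=R\min|N|/|N(\theta_0)|>1$, then for every small $\epsilon>0$ the set $\hat\Lambda$ can be chosen to form a robust cycle with a periodic orbit.
\item[d)] Without the inequalities $R>1$ and $R_*>1$, the conclusions of b) and c) hold for sets of $L=\log(1/\epsilon)$ of lower density at least $\min(1,R)$ and $\min(1,R_*)$ respectively.
\end{description}
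All the orbits involved lie in a layer $\mathcal L_C$. In a)--c), $C$ does not depend on $\epsilon$.}\medskip

\pf We first argue for $P^\epsilon$ itself, and treat robustness at the end.

{\it The blender.} Call a $C^1$ graph $z\mapsto(\theta^s(z),z,y^s(z))$, $|z|\le1$, an {\it ss-curve} if $\theta^s\in{\rm int}\,\mathcal T$ and
\[
|d\theta^s/dz|<\tfrac12,\qquad|dy^s/dz|<\tfrac13\eta,\qquad y_-+\mu|\mathcal T|<y^s<y_+-\mu|\mathcal T| .
\]
These curves form a $C^1$-open family. Fix one of them. For $\Gamma\in\mathcal U$ let $\theta_\Gamma$ be the unique solution of $\theta=\theta^s(z(\theta))$, and put
\[
\Psi(\Gamma)=y^s(z(\theta_\Gamma))-y(\theta_\Gamma).
\]
The zeros of $\Psi$ are the u-curves that meet the ss-curve. They are pairwise linked by (\ref{link}), so $\Psi$ is admissible. By Lemma 4, every ss-curve meets $W^u_{loc}(\Lambda)$.

On $\Sigma^+$ we have $LI=y+O(\mu)$ in $C^1$. So a surface $LI={\rm const}\in\mathcal Y$ cuts a local stable manifold of $\Lambda$ along an ss-curve. The point where this curve meets $W^u_{loc}(\Lambda)$ belongs to $\Lambda$. This proves a).

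{\it Double pulses.} For the remaining parts we may assume $\chi\neq0$. Start at $(\theta,z,y)$ with $\theta$ near $\mathcal K$. Then $h_1=M(\theta)+o(1)$, so Lemma 2 applies with $\ell=1$. Put $\beta_\epsilon=L/\lambda+c_0-nT$, where the integer $n$ is at our disposal. By (\ref{h1}) and (\ref{ret}), the value of $h_1$ after the second pulse is
\begin{equation}\label{D}
\begin{gathered}
D(\theta,z,y)=D_0(\theta,\beta_\epsilon-\chi y)+o(1),\\
D_0(\theta,\zeta)=M(\theta)+M\big(\theta+\zeta-\lambda^{-1}\log M(\theta)\big).
\end{gathered}
\end{equation}
Along $\zeta=\beta(\theta)$ we have
\begin{equation}\label{dD}
D_0=0,\qquad\partial_\zeta D_0=M'(\Theta)\neq0,\qquad\partial_\theta D_0=-M'(\Theta)\beta'(\theta).
\end{equation}

For a fixed number $\zeta_*$ put $y_\epsilon=(\beta_\epsilon-\zeta_*)/\chi$. As $n$ varies, $y_\epsilon$ runs through a progression of step $T/|\chi|=Y/R$. So we can arrange that
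\begin{equation}\label{hit}
y_\epsilon\in\mathcal Y
\end{equation}
for all $L$ if $R|\mathcal Y|>Y$, and in general for a set of $L$ of density $\min(1,R|\mathcal Y|/Y)$. For the tangency, $\mathcal Y$ may be any compact subinterval of $(0,Y)$. For the cycle we take it in $(0,\min N/k)$, an interval of length $YR_*/R$. Thus b), c) and d) all follow once the tangency and the cycle are constructed under condition (\ref{hit}).

{\it The tangency.} Take $\zeta_*=\max_{\mathcal K}\beta$, and suppose $\chi>0$. For $\chi<0$, replace the minimum below by a maximum. By (\ref{D}) and (\ref{dD}), the set $\{D=0\}\subset W^s(p_\epsilon)$ contains a graph
\[
y=\psi(\theta,z)=y_\epsilon+(\zeta_*-\beta(\theta))/\chi+o(1),\qquad\theta\in\mathcal K,\ |z|\le1,
\]
with remainder small in $C^1$. Define
\[
\Psi(\Gamma)=\min_{\theta\in\mathcal K}\big[\psi(\theta,z(\theta))-y(\theta)\big]=y_\epsilon-\lev\Gamma+o(1).
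\]
Two continuous functions on an interval with the same minimum agree at some point. So for two zeros of $\Psi$ there is a $\theta$ at which $|y-\tilde y|\le\sup|\psi_z|\,|z-\tilde z|$. Since $\psi_z=o(1)$, the zeros are linked, and $\Psi$ is admissible.

By Lemma 4, $\Psi$ vanishes at a local unstable manifold of $\Lambda$. By the definition of a fold, the minimum is attained in the interior of $\mathcal K$. At that point the unstable manifold is tangent to $W^s(p_\epsilon)$.

{\it The cycle.} Put $\tilde N=N+N\circ\Theta$. The derivative $\beta'$ takes both signs in the interior of $\mathcal K$, so it takes all small values of either sign. Since $\tilde N'\ne0$, we can fix an interior point $\theta_*$ with $\beta'(\theta_*)\neq0$ and
\begin{equation}\label{steep}
-\chi\tilde N'(\theta_*)/\beta'(\theta_*)>1+\max\tilde N/y_- .
\end{equation}
Take $\zeta_*=\beta(\theta_*)$, and define $\ell$ by $(1+\ell)ky_\epsilon=\tilde N(\theta_*)$. By the choice of $\mathcal Y$, the number $\ell$ stays in a compact subset of $(1,\infty)$.

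Follow the double pulse by a return with this $\ell$, and let bars now denote the final point. We must solve $D=\epsilon^{\ell-1}e^{-\sigma}$ together with the first line of (\ref{ret}). By (\ref{dD}) this can be done for $|y-y_\epsilon|\le2r$, with $r>0$ independent of $\epsilon$, and for $\bar\theta$ in any fixed compact interval. The result is
\[
\theta=\vartheta(y)+o(1),\qquad\bar z=o(1),\qquad\bar y=y+\mu(v(y)+o(1)),
\]
where
\[
\vartheta(y)=\beta^{-1}(\beta_\epsilon-\chi y),\qquad v(y)=\tilde N(\vartheta(y))-(1+\ell)ky .
\]
Here $v(y_\epsilon)=0$, and $v'(y_\epsilon)>1$ by (\ref{steep}). Decreasing $r$, we have $v'>1/2$ throughout.

Put $\xi=\theta-\vartheta(y)$ and solve the last equation for $y$. We get
\begin{equation}\label{cross2}
\xi=o(1),\qquad\bar z=o(1),\qquad y=\bar y-\mu(v(\bar y)+o(1)),
\end{equation}
with remainders that are $C^1$-small functions of $(\bar\xi,z,\bar y)$. This cross map contracts the box $|\xi|\le|\mathcal T|$, $|z|\le1$, $|y-y_\epsilon|\le r$ into its interior. As in Lemma 3, it defines a hyperbolic fixed point $q$, at which $y=y_\epsilon+o(1)$. The unstable manifold of $q$ is two-dimensional, and contains a graph $z=o(1)$ of slope $o(1)$ over the whole $(\xi,y)$ rectangle. This graph crosses the piece $\theta=\theta_0+o(1)$ of $W^s(p_\epsilon)$ transversely.

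The stable manifold of $q$ contains a graph over $|z|\le1$ of slope at most $1$, which is mapped into itself. For two points on it, (\ref{cross2}) gives $|\Delta\bar z|=o(|\Delta z|)$. Hence $\Delta\bar\xi$ and $\Delta\bar y$ are $o(|\Delta z|)$, and by (\ref{cross2}) so are $\Delta\xi$ and $\Delta y$. Thus this graph is an ss-curve, and it meets $W^u_{loc}(\Lambda)$. We have obtained a cycle between $\hat\Lambda$ and $q$.

{\it Robustness.} Fix $\epsilon$. A map $C^1$-close to $P^\epsilon$ has a suspension whose flow maps are $C^1$-close to those of (\ref{sys}) over bounded intervals. The argument used three return branches on compact sets and finitely many compact pieces of $W^{s,u}(p_\epsilon)$. These vary continuously in $C^1$. So (\ref{cross}), (\ref{cross2}) and the formulas for these pieces remain true with the bounds on the remainders doubled, and nothing else was used.

All the pulses involved have bounded $h$ and $y$, which gives the last assertion. \qed

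Tangencies and cycles are chain recurrent. So in cases b) and c), no map $C^1$-close to $P^\epsilon$ is hyperbolic on its chain recurrent set. The next result shows that a condition on $R$ is needed in b).\medskip

\noindent{\bf Theorem 2.} {\it Let {\bf(H1)}--{\bf(H4)} hold with $N$ constant and
\[
M(\theta)=\pm m_1(\cos\omega\theta-\cos\omega w),\qquad m_1>0,\quad\omega=2\pi/T .
\]
Suppose that $e^{R\lambda T}+1<e^{\lambda T}$, and that $w>0$ is smaller than a constant depending on $\lambda,\lambda_1,T,R$. Then there is a nonempty open $\lambda T$-periodic set $\mathcal O\subset\mathbb R$ with the following property. For each $C$ and all small $\epsilon$ with $L\in\mathcal O$, no transitive hyperbolic set in $\mathcal L_C$ containing $p_\epsilon$ has an orbit of homoclinic tangency in $\mathcal L_C$.}\medskip

\pf We consider only complete orbits in the layer, and normalise $Y>0$. At every pulse of such an orbit $h\geq0$ and $h_1\geq0$. Integrating (\ref{nf}) shows that a passage near the saddle, however long, has duration $\tau=(1+o(1))\lambda^{-1}\log(1/(\epsilon h_1))$. During the passage $\log(ab)$ changes by $O(\epsilon\tau)$. So for $h_1\le1$ and small $\epsilon$,
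\begin{equation}\label{long}
e^{O(\epsilon\tau)}\le2h_1^{-1/4},\qquad\bar h\le2h_1^{3/4}.
\end{equation}
Below, $h_0>0$ is a small constant chosen after $w$. Lemma 2 with $\ell=1$ covers the returns with $h_1\geq h_0$.

{\it Step 1: the range of $y$.} Orient $x$ so that $\kappa>0$. A pulse adds $\mu(N+o(1))$ to $y$. Between pulses $y_x=-\epsilon(\kappa y+o(1))$, for a time at least $(1-o(1))L/\lambda$. Hence, for any fixed $\alpha>0$, the interval $[-\alpha Y,(1+\alpha)Y]$ is invariant from pulse to pulse, and outside it $y$ moves towards it by steps at least of order $\mu$. Since $y$ is bounded in the past, it lies in this interval at every pulse.

{\it Step 2: pulses avoid the critical phase.} Now orient $x$ so that the sign in $M$ is $+$. Put
\[
m=\max M,\qquad Q=e^{\lambda T},\qquad G(y)=e^{\lambda(\beta_\epsilon-\chi y)} .
\]
On $[0,Y]$ the function $G$ varies by the factor $Q^R<Q-1$. So its range can be placed inside $(m/(Q-1),m)$ by the choice of $L$ modulo $\lambda T$ and of $n$. Thus there are $\alpha\in(0,1/3)$, depending only on $Q$ and $R$, and an open periodic set $\mathcal O$ of values of $L$, such that on the interval of Step 1
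\[
(1+2\alpha)G\le m,\qquad(1+2\alpha)G+m\le(1-\alpha)QG .
\]

Suppose that $h\le(1+\alpha)G(y)$ at some pulse. Then $h_1\geq0$ forces $|\theta|\le2w$ modulo $T$. Also $h_1\le\min\{2m,(1-\alpha)QG\}$. If there is a next pulse, then $\bar h\le3m$, which forces $|\bar\theta|\le3w$ modulo $T$. When $h_1\geq h_0$, the first line of (\ref{ret}) now gives $h_1=G(y)Q^i(1+O(w))$ with $i\in\mathbb Z$, and necessarily $i\le0$. So for small $w$,
\[
h_1\le(1+\alpha/3)G(y)\le(1-\alpha)m,\qquad\bar h\le(1+\alpha/2)G(\bar y).
\]
When $h_1<h_0$ the same bounds follow from (\ref{long}). If there is no next pulse, then $h_1=0$. The bound on $h$ therefore propagates. Moreover $M(\theta)\le(1-\alpha)m+o(1)$ and $|\theta|\le2w$, so at this and all later pulses
\begin{equation}\label{good}
0\le h,\,h_1\le m,\qquad|M'(\theta)|\geq m_*:=c_3m/w,
\end{equation}
where $c_3>0$ depends only on $\alpha$.

An orbit with a first pulse has $h=0$ there, so the induction applies to it. In particular it applies to orbits homoclinic to $p_\epsilon$. Let $\Lambda'\subset\mathcal L_C$ be a transitive hyperbolic set containing $p_\epsilon$. By shadowing, its points are limits of homoclinic orbits of $p_\epsilon$ in the layer. So $h\le(1+\alpha/2)G(y)$ on $\Lambda'$. An orbit of $W^u(\Lambda')$ either has a first pulse or satisfies $h\le(1+\alpha)G(y)$ at all sufficiently early pulses. Hence (\ref{good}) holds at all its pulses.

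{\it Step 3: an invariant cone.} Reversing $x$ exchanges $h$ and $h_1$ and preserves (\ref{good}), after a slight decrease of $c_3$. So we return to $\kappa>0$. Denote components of tangent vectors by dots, and consider on $\Sigma^+$ the cone
\[
|\dot h|\le\tfrac12m_*|\dot\theta|,\qquad|\dot y|\le|\dot\theta| .
\]
By (\ref{h1}), its vectors satisfy $|\dot h_1|\geq m_*|\dot\theta|/3$. We claim that each return preserves the cone and at least doubles $|\dot\theta|$.

If $h_1\geq h_0$ and $w$ is small, then (\ref{ret}) gives
\[
|\dot{\bar\theta}|\geq\frac{|\dot h_1|}{2\lambda h_1}\geq2|\dot\theta|,\qquad
|\dot{\bar h}|\le2|\dot h_1|\le4\lambda m|\dot{\bar\theta}|,\qquad|\dot{\bar y}|\le2|\dot\theta| ,
\]
and the claim follows.

Let $0<h_1<h_0$ and $|\dot\theta|=1$. Follow the variation at fixed $x$, and put $A_1=\dot a/a$ and $A_2=\dot b/b$. On entry to the neighbourhood of the saddle, $A_1=\dot h_1/h_1+O(1)$, $A_2=O(1)$ and $\dot J=O(1/L)$. By (\ref{nf}),
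\[
(A_i)_x=O(a|A_1|+b|A_2|+|\dot J|),\qquad
\dot J_x=O(\epsilon)\big(|\dot J|+ab(|A_1|+|A_2|)\big).
\]
Let $X=\sup(|A_1|+|A_2|)$. Gronwall's inequality and (\ref{long}) give
\[
\tau\sup|\dot J|=O(h_1^{-1/2})+o(1)X .
\]
Also $\int(a+b)\,dx=O(\rho)$. So the total change of $A_1$ and $A_2$ is $O(h_1^{-1/2})+(O(\rho)+o(1))X$. Initially $|A_1|$ is at least of order $1/h_1$. For small $\rho$ and $h_0$, therefore, $A_1$ changes by less than half, and $|A_2|\le|A_1|$. On $\Sigma^+$ we have $\dot{\bar\theta}=-A_1/(\Omega+\epsilon r_1)$, which is at least of order $1/h_1$. Finally,
\[
|\dot{\bar h}|=O(\bar h)|\dot{\bar\theta}|,\qquad|\dot{\bar y}|=O(h_1^{-1/2})+o(1)|\dot{\bar\theta}| .
\]
For small $h_0$ the claim follows again.

{\it Step 4: transversality.} Take an orbit of $W^u(\Lambda')\cap W^s(\Lambda')$ in the layer. The tangent to its unstable manifold lies in the cone at every pulse. If there is a first pulse, this holds because the manifold is $h=y=0$ there. Otherwise the nested images of the cones contain a vector which contracts in the past, and such a vector is tangent to the unstable manifold.

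If the orbit has a last pulse, then $\dot h_1\ne0$ there, so the unstable manifold is transverse to $W^s(p_\epsilon)=\{h_1=0\}$. Otherwise the tangent vector grows without bound in the future, so it is not tangent to the stable manifold. \qed

\section{Example}

Consider the damped and driven KdV equation
\begin{equation}\label{kdv}
U_t+UU_x+U_{xxx}=\epsilon\big[-\gamma U+\nu U_{xx}+(A+BU_x)\cos\omega(x-ct)\big],
\end{equation}
with $\gamma>0$, $\nu\geq0$, $c=K^2$, $K>0$ and $T=2\pi/\omega$. In the multi-symplectic form of KdV the symmetry is translation of the potential of $U$. Up to normalisation, its momentum on travelling waves is $I=U_{xx}+U^2/2-cU$. We obtain (\ref{sys}) with $u=(U,U_x)$, $f=0$, $g$ equal to the bracket in (\ref{kdv}), and
\[
H=\tfrac12U_x^2-\tfrac12cU^2+\tfrac16U^3-IU .
\]
The saddle is at $U=c-\sqrt{c^2+2I}$, and $\lambda(I)=(c^2+2I)^{1/4}$. Hence
\[
\lambda=K,\qquad\lambda_1=\frac1{2K^3},\qquad\kappa=-\frac\gamma{K^2}.
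\]

The loop is $U_0=3K^2\sech^2(Kx/2)$, and $\mathcal H_I=U_0$ on it. We have
\[
\int U_0=12K,\qquad\int U_0^2=24K^3,\qquad\int(U_0')^2=\tfrac{24}5K^5,
\]
and
\[
W:=\int U_0\cos\omega x\,dx=\frac{12\pi\omega}{\sinh(\pi\omega/K)} .
\]
Using $U_0^2/2=cU_0-U_0''$, we find
\begin{align*}
M(\theta)&=-24K^3(\gamma+\nu K^2/5)+W\big[A\cos\omega\theta+B\omega(K^2+\omega^2)\sin\omega\theta\big],\\
N(\theta)&=-12\gamma K+B\omega W\sin\omega\theta .
\end{align*}
Assume the usual Melnikov inequality
\begin{equation}\label{mel}
W\sqrt{A^2+B^2\omega^2(K^2+\omega^2)^2}>24K^3(\gamma+\nu K^2/5).
\end{equation}
Then $M$ has simple zeros. It also has nonzero mean, so it has a fold by Lemma 5.

{\it Additive forcing.} Let $B=0$. Then $N$ is a nonzero constant, and (\ref{const}) gives
\[
R=\frac6{KT},
\]
independently of $\gamma,\nu,A$. So (\ref{mel}) alone gives a blender for every small $\epsilon$. If $KT<6$, there is also a robust tangency for every small $\epsilon$. If $KT>\log(e^6+1)=6.002\ldots$ and $|A|$ is slightly above the threshold (\ref{mel}), then Theorem 2 gives infinitely many windows of $\epsilon$ without such tangencies in the layer.

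Adding $-\gamma_2U^2$ to the bracket leaves $\kappa$ unchanged, keeps $N$ constant, and multiplies $R$ by $|1+2\gamma_2K^2/\gamma|$. For large $KT$, any given $R\in(0,1)$ is therefore attained by a system satisfying Theorem 2. Thus the constant $1$ in Theorem 1 b) is optimal in the stochastic layer.

{\it Mixed forcing.} Let $AB\neq0$. On a fold,
\[
M'(\Theta)\,(N+N\circ\Theta)'=N'(\theta)M'(\Theta)-N'(\Theta)M'(\theta)=AB\omega^3W^2\sin\omega(\theta-\Theta).
\]
This does not vanish. Indeed, $\Theta\equiv\theta$ modulo $T$ is excluded by the signs of $M$, and $\Theta\equiv\theta+T/2$ is excluded because $M$ has nonzero mean. So if (\ref{mel}) holds and
\[
KT<6\Big(1-\frac{|B|\omega W}{12\gamma K}\Big),
\]
then $R\geq R_*>1$. The travelling waves of (\ref{kdv}) then have a blender, a robust tangency and a robust heterodimensional cycle for every small $\epsilon$.

\section{Conclusions}

In the dissipative case, one integral beyond Melnikov's turns the horseshoe into a blender. The number $R$ then gives a criterion, with optimal constant, for robust tangencies at all small amplitudes, and $R_*$ gives a sufficient condition for robust cycles. The results concern the spatial dynamics of wave profiles modulo the symmetry, so robustness refers to perturbations that keep the symmetry. We have not treated the case of conserved momentum, the optimality of the condition $R_*>1$, or the stability of the waves in time.

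\end{document}
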